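\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cg}{\mathcal{C}_{\text{gens}}}
\newcommand{\Rg}{\mathcal{R}_{\text{gens}}}
\newcommand{\Nc}{N_{\text{cls}}}
\newcommand{\Nf}{N_{\text{fus}}}
\newcommand{\Fc}{F_{\text{cls}}}
\newcommand{\Ff}{F_{\text{fus}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dih}{\mathrm{Dih}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{open}{Open Question}

\title{\bf Thresholds in the row and column detection statistics of large character tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class algebra and the fusion algebra of a finite group define a row-column dual pair of
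two-dimensional topological field theories. Padellaro, Ramgoolam and Seong measured the size of the
elements in their minimal generating sets by two cumulative ratios, $\Fc(N,l)$ and $\Ff(N,l)$, taken over
character tables of size at most $N$ and average class size at most $l$. They conjectured that $\Fc$ is
at least $1$ and converges as $N\to\infty$, and asked whether $\Ff$ has a positive lower bound.
We determine the limit of $\Fc$ for every $l$ at which the ratio is defined. It is $0$ for $l<4$ and
$+\infty$ for $l\geq4$. The conjectured inequality fails for every $N\geq40$.
We also prove that $\Ff$ tends to $+\infty$, $1/2$ and $0$ on three explicit intervals of $l$, so it has no
positive lower bound. The proofs combine the structure of groups with large commuting probability with a
random construction of generating sets.
\end{abstract}

\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence, half-BPS states carry Young diagram labels, and one would like to identify a
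state from a small number of conserved charges. Kemp and Ramgoolam \cite{KR} related this task to finding
class sums that generate the centre of $\mathbb{C}[S_n]$. The size of a generating set enters the cost of
quantum algorithms for detecting projectors \cite{BR}. More recently, such sets have been used in the
construction of monomial bases \cite{KR2}.

\vskip.2cm

The same problem makes sense for any finite group $G$ \cite{RS}. The centre of $\mathbb{C}[G]$, or class
algebra, is the state space of two-dimensional Dijkgraaf-Witten theory \cite{DW}. Exchanging the rows and
columns of the character table leads to a dual theory, whose state space is the fusion algebra of $G$
\cite{PRR}. Generators of the class algebra are columns that tell the normalised rows apart. Generators of
the fusion algebra are rows that tell the columns apart.

\vskip.2cm

Padellaro, Ramgoolam and Seong \cite{PRS} studied both kinds of generating set statistically. One of their
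two lines of enquiry asks whether the classes in a minimal generating set are larger or smaller than an
average class of $G$, and dually for squared dimensions of representations. The ratios $\Fc(N,l)$ and
$\Ff(N,l)$ compare how often the two outcomes occur, for tables of size at most $N$ and average class size
at most $l$. On a library sample with $N=30$, they found that $\Fc$ stays above $1$ and ends near $1.026$,
while $\Ff$ stays above $0.8$. This led to three conjectures on $\Fc$ and an open question on $\Ff$, all
stated for the set of all character tables. We are not aware of any subsequent progress on them.

\vskip.2cm

Here we find the large $N$ behaviour of these ratios. The first is defined when $l\geq 8/5$, and
Theorem~\ref{thm:cls} gives its limit throughout this range:
\begin{equation}
\lim_{N\to\infty}\Fc(N,l)=
\begin{cases}0, & 8/5\leq l<4,\\ +\infty, & l\geq4.\end{cases}
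\end{equation}
Moreover $\Fc(N,8/5)=0$ for every $N\geq40$. The two conjectured lower bounds are therefore false, and so is
convergence to a finite limit. For the second ratio, Theorem~\ref{thm:fus} gives
\begin{equation}
\lim_{N\to\infty}\Ff(N,l)=
\begin{cases}+\infty, & 2\leq l<4,\\ 1/2, & 4\leq l<32/5,\\ 0, & 16\leq l<128/5.\end{cases}
\end{equation}
It also shows that $l=16$ is the least $l\geq2$ at which $\Ff$ fails to stay bounded away from zero. This
answers the open question in the negative. The other line of enquiry in \cite{PRS}, which compares the
\emph{numbers} of generators of the two algebras, is not settled here.

\vskip.2cm

Our starting point is that the average class size is the reciprocal of the commuting probability. The large
values of this probability were studied by Rusin \cite{Rusin} and Hegarty \cite{Hegarty}. We use the
structure theorem of Neumann \cite{Neumann}, in a form close to Eberhard's refinement \cite{Eberhard}.
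These works do not concern generating sets. The main additional step is to show that, when the average class
size is bounded, a minimal generating set made of small classes forces the commutator subgroup to have
polylogarithmic order. We combine this with estimates for the number of commuting probabilities that occur
among tables of bounded size.

\vskip.2cm

A list of notation follows this introduction. Section~\ref{sec:setup} recalls the definitions and prepares the
tools common to both algebras. Section~\ref{sec:cls} treats the class algebra and Section~\ref{sec:fus} the
fusion algebra. Section~\ref{sec:concl} collects what remains open. The counting estimates are proved in the
appendix.

\paragraph{Nomenclature}
\begin{align*}
G',\ Z(G) \quad&:\quad \text{commutator subgroup and centre of a finite group $G$}\\
\Irr(G) \quad&:\quad \text{set of irreducible characters}\\
k(G) \quad&:\quad \text{number of conjugacy classes, the size of the character table}\\
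b(G) \quad&:\quad \text{largest degree of an irreducible character}\\
\cN(G) \quad&:\quad \text{average class size $|G|/k(G)$}\\
\Pr(G) \quad&:\quad \text{probability that two elements commute, equal to $1/\cN(G)$}\\
\rk(A) \quad&:\quad \text{least number of generators of an abelian group $A$}\\
\ZZ_a,\ \Dih_{2a} \quad&:\quad \text{cyclic group of order $a$, dihedral group of order $2a$}\\
\Nc(G),\ \Nf(G) \quad&:\quad \text{sizes of minimal generating sets of the two algebras}\\
\Cg(G),\ \Rg(G) \quad&:\quad \text{mean class size and mean squared degree in those sets}
\end{align*}
In asymptotic statements $l$ is fixed and $N$ is large. The letter $c$ denotes a positive constant that depends
only on $l$ and may change between occurrences. Implied constants may also depend on $l$.

\section{Generating sets for row-column dual algebras}
\label{sec:setup}

This section fixes the statistics to be studied and collects the group theory that we need. Standard
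character theory is used as in \cite{Isaacs}.

\subsection{Generator complexities and cumulative ratios}

By \cite[Theorem 1]{PRS}, a set of class sums generates the class algebra exactly when the corresponding
classes \emph{separate} $\Irr(G)$. This means that the normalised characters $\chi/\chi(1)$ have pairwise
different restrictions to those classes. Dually, a set of irreducible characters generates the fusion algebra
exactly when any two classes are given different values by one of its members.

\begin{definition}[Averages over minimal generating sets]
A non-empty generating set of classes or of irreducible characters is \emph{minimal} if it has the least possible
cardinality. This cardinality is $\Nc(G)$ or $\Nf(G)$ respectively. The number $\Cg(G)$ is the mean of $|C|$
over the classes $C$ in a minimal generating set, averaged over all such sets. The number $\Rg(G)$ is defined in
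the same way from the squared degrees $\chi(1)^2$.
\end{definition}

These numbers depend only on the character table. Let $B_{N,n}$ be the finite set of inequivalent tables with
$k(G)\leq N$ and $\cN(G)=n$, and let $\mathbb{E}(B_{N,n},f)$ be the mean of $f$ over this set.

\begin{definition}[Cumulative ratios]
We call $n$ a \emph{point} if $B_{N,n}$ is non-empty. For the class algebra, a point lies \emph{above} the line
if $\mathbb{E}(B_{N,n},\Cg)>n$ and \emph{below} it if $\mathbb{E}(B_{N,n},\Cg)<n$. Put
\begin{equation}
\Fc(N,l)=\frac{\text{number of points $n\leq l$ above the line}}{\text{number of points $n\leq l$ below the line}}\,.
\end{equation}
Replacing $\Cg$ by $\Rg$ defines $\Ff(N,l)$. A positive number divided by zero is read as $+\infty$.
\end{definition}

Conjecture 3 of \cite{PRS} asserts that $\Fc(N,l)\geq1$ for all $N$ and $l$. Conjecture 4 asserts that
$\Fc(N,l)$ converges as $N\to\infty$ for every $l$, and Conjecture 5 that the limit is at least $1$. Open
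Question 2 asks whether $\Ff$ has a uniform positive lower bound, whether it converges for every $l$, and
whether its limits have a positive lower bound.

Every group that contributes to these ratios has order at most $lN$. Abelian groups give the point $n=1$, which
lies on the line for both algebras.

\subsection{Families of characters}

The group $\Lambda$ of linear characters of $G$ acts on $\Irr(G)$ by multiplication. We call its orbits
\emph{families}. Let $\Lambda_\chi$ be the stabiliser of $\chi$, and let $V_\chi$ be the intersection of the
kernels of the members of $\Lambda_\chi$. Then $\chi\lambda=\chi\lambda'$ exactly when $\lambda$ and $\lambda'$
agree on $V_\chi$, so the family of $\chi$ has $|V_\chi/G'|$ members. Since $\chi$ has no zeros on $Z(G)$, we
have $Z(G)\leq V_\chi$. The following facts are standard.

\begin{proposition}\label{prop:fam}
\hfill
\begin{enumerate}
\item The irreducible characters lying over a given $\theta\in\Irr(G')$ form one family. There are therefore at
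most $|G'|$ families. If $d_\theta$ is the common degree of the characters over $\theta$, then
\begin{equation}\label{eq:pr}
\Pr(G)=\frac1{|G'|}\sum_{\theta\in\Irr(G')}\frac{\theta(1)^2}{d_\theta^2}\leq\frac14+\frac{3}{4|G'|}\,.
\end{equation}
\item The members of any one family can be separated by at most $\rk(G/G')$ classes.
\item Suppose that $G'\leq Z(G)$ and that $\chi$ lies over $\theta$. Let $Z_\theta$ be the subgroup of all $x$
with $\theta([x,y])=1$ for every $y\in G$. Then $\chi$ vanishes outside $Z_\theta$, has no zeros on $Z_\theta$,
and has degree $[G:Z_\theta]^{1/2}$. In particular $V_\chi=Z_\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The identity $(\chi|_{G'})^G=\sum_{\lambda\in\Lambda}\chi\lambda$ and Frobenius reciprocity give the first
statement. The induced character $\theta^G$ has $[G:G']\theta(1)/d_\theta$ irreducible constituents, counted with
multiplicity. The regular character is $\sum_\theta\theta(1)\theta^G$, and it contains each $\chi$ exactly
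$\chi(1)$ times. Hence $k(G)=[G:G']\sum_\theta\theta(1)^2/d_\theta^2$. The inequality holds because
$d_\theta\geq2$ for $\theta\neq1$.

(2) For $g\in V_\chi$, orthogonality gives
\begin{equation}
\sum_{x\in gG'}|\chi(x)|^2=\frac{|G|}{|\Lambda|}\sum_{\lambda\in\Lambda}\overline{\lambda(g)}\,
\langle\chi\lambda,\chi\rangle=|G'|\,|\Lambda_\chi|>0\,.
\end{equation}
We can therefore generate $V_\chi/G'$ by at most $\rk(G/G')$ elements at which $\chi$ is non-zero. Their classes
separate the family.

(3) We have $\chi(x)=\chi(x[x,y])=\chi(x)\theta([x,y])$, so $\chi$ vanishes outside $Z_\theta$. Elements of
$Z_\theta$ act as scalars by Schur's lemma. The degree follows from $\langle\chi,\chi\rangle=1$.
\end{proof}

We record three consequences of \eqref{eq:pr}:
\begin{equation}\label{eq:cons}
\begin{aligned}
\Pr(G)>5/8\ &\Rightarrow\ G'=1\,,\\
\Pr(G)>1/2\ &\Rightarrow\ |G'|\leq2\,,\\
\cN(G)\leq l<4\ &\Rightarrow\ |G'|\leq 3l/(4-l)\,.
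\end{aligned}
\end{equation}
We also use the Burnside-Brauer theorem \cite[Theorem 4.3]{Isaacs}. It says that if a faithful character $\rho$
takes $v$ distinct values, then every irreducible character occurs in one of $\rho^0,\dots,\rho^{v-1}$.

\subsection{Groups with bounded average class size}

Neumann's theorem \cite{Neumann} (see also \cite[Theorem 2.4]{Eberhard}) states that a group with
$\cN(G)\leq l$ has a normal subgroup $K_0$ with
\begin{equation}
[G:K_0]\leq c\,,\qquad |K_0'|\leq c\,.
\end{equation}
For $s\geq1$, let $K_s$ be the normal subgroup generated by $K_0$ and all classes with at most $s$ elements. The
next statement is a version of \cite[Theorem 2.6]{Eberhard} with polynomial dependence on $s$.

\begin{proposition}\label{prop:Ks}
If $\cN(G)\leq l$ and $s\geq1$, then $|K_s'|\leq cs^c$ and
\begin{equation}\label{eq:split}
\Pr(G)\leq\frac{\Pr(K_s)}{[G:K_s]^2}+\frac2s\,.
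\end{equation}
\end{proposition}

\begin{proof}
The group $K_s$ is generated by $K_0$ and elements $g_1,\dots,g_t$ of class size at most $s$, where
$t\leq\log_2[G:K_0]$. Work in $L=K_s/K_0'$, with its abelian normal subgroup $A=K_0/K_0'$. The map
$x\mapsto[x,g_i]$ is an endomorphism of $A$, whose image $[A,g_i]$ has order at most $s$. The product
$J=\prod_i[A,g_i]$ is normal in $L$ and has order at most $s^t$. The subgroup $A/J$ is central in $L/J$ and has
index at most $c$. By Schur's theorem \cite[10.1.4]{Robinson}, the order of the commutator subgroup of a group
is bounded in terms of the index of its centre. Hence $|(L/J)'|\leq c$, and the first claim follows.

An element outside $K_s$ commutes with a proportion less than $1/s$ of $G$. Commuting pairs with an entry outside
$K_s$ therefore have probability at most $2/s$, which gives \eqref{eq:split}.
\end{proof}

To compare numbers of points, we need to know how many values of $\cN$ each type of group can produce. The
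following estimates are proved in Appendix~\ref{apx}.

\begin{proposition}\label{prop:count}
Consider groups with $\cN(G)\leq l$ and $k(G)\leq N$. Let $D,\beta,y\geq3$.
\begin{enumerate}
\item Those with $|G'|\leq D$ and $b(G)\leq\beta$ give at most $(D\log\beta)^c$ values of $\cN$.
\item Fix $c_0$. Those having a normal subgroup $K$ of prime index at most $c_0$, with $|K'|\leq c_0$, give $O(N)$
values. The implied constant depends on $c_0$ and $l$.
\item Those having an abelian normal subgroup $K$ of index $4$, and a class outside $K$ with at most $y$ elements,
give $O(N(\log y)^4)$ values.
\item If $l\geq16$, the total number of values is at least $cN\log N/(\log\log N)^2$.
\end{enumerate}
\end{proposition}

\subsection{Random generating sets}

Small generating sets can be found by drawing rows or columns at random, provided that they are suitably
weighted. The weighting below is an instance of the sensitivity sampling of Langberg and Schulman \cite{LS}.

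\begin{proposition}\label{prop:sample}
Let $u_1,\dots,u_k$ be orthonormal vectors in $\mathbb{C}^\Omega$, where $\Omega$ is a finite set. Put
\begin{equation}
w(\omega)=\max_i|u_i(\omega)|^2\,,\qquad \mu=\sum_{\omega\in\Omega}w(\omega)\,.
\end{equation}
Let $f_1,\dots,f_M$ be non-zero vectors, each a linear combination of at most $h$ of the $u_i$. Then there is a
set $\Sigma\subseteq\Omega$ with $|\Sigma|\leq1+h\mu\log M$ on which no $f_j$ vanishes identically.
\end{proposition}

\begin{proof}
Scale each $f_j$ to have norm one. The Cauchy-Schwarz inequality gives $|f_j|^2\leq hw$. So the support of $f_j$
has probability at least $1/(h\mu)$ under the distribution $w/\mu$. After $t$ independent draws, the probability
of missing one of the supports is at most $Me^{-t/(h\mu)}$. This is less than one when $t>h\mu\log M$.
\end{proof}

\begin{proposition}\label{prop:nfus}
If $G$ has an abelian normal subgroup $K$ of index $q$, then $\Nf(G)\leq1+4q^3\log k(G)$.
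\end{proposition}

\begin{proof}
Take $\Omega=\Irr(G)$ and the orthonormal vectors $u_C(\chi)=\sqrt{|C|/|G|}\,\chi(C)$, one for each class. Apply
Proposition~\ref{prop:sample} with $h=2$ to the differences of two columns. It remains to show that $\mu\leq q^3$.

Fix a coset $gK$ and put $a=[K:C_K(g)]$. Each element of the coset has class size at most $qa$. The coset permutes
the weight spaces of $K$ in any representation. Hence a character that is non-zero somewhere on $gK$ lies over one
of the $|K|/a$ linear characters of $K$ fixed by $g$. The degrees of the irreducible characters over a given linear
character have sum at most $q$, so their squares have sum at most $q^2$. The classes meeting $gK$ thus contribute at
most $(qa/|G|)\,q^2|K|/a=q^2$ to $\mu$. There are $q$ cosets.
\end{proof}

\section{Statistics of class algebras}
\label{sec:cls}

By \eqref{eq:cons}, the only point with $n<8/5$ is $n=1$, so $\Fc$ is undefined for $l<8/5$. The following theorem
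covers all other values of $l$.

\begin{theorem}[Threshold for the class algebra]\label{thm:cls}
\hfill
\begin{enumerate}
\item $\Fc(N,8/5)=0$ for every $N\geq40$. If $8/5\leq l<2$, then $\Fc(N,l)=0$ for all large $N$.
\item If $2\leq l<4$, then $\Fc(N,l)=O(1/\log N)$.
\item If $l\geq4$, then $N/(\log N)^c\leq\Fc(N,l)<\infty$ for all large $N$.
\end{enumerate}
\end{theorem}

Parts 1 and 2 disprove Conjectures 3 and 5 of \cite{PRS}. Part 3 disproves Conjecture 4 as a statement about
convergence to a real number. If the value $+\infty$ is allowed, the limit exists for every $l\geq8/5$, and it is at
least $1$ exactly when $l\geq4$.

\subsection{Commutator subgroups of order two}

We begin with groups whose minimal generating sets can be described exactly.

\begin{proposition}\label{prop:prime}
Suppose that $G'$ has prime order $p$ and lies in $Z=Z(G)$. Write $[G:Z]=p^{2m}$. Let $\nu\geq0$ be the least
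number of elements of $Z$ that separate those linear characters of $Z$ which are non-trivial on $G'$. Then
$k(G)=|Z/G'|(p^{2m}+p-1)$ and
\begin{equation}\label{eq:prime}
\cN(G)=p-\frac{p(p-1)}{p^{2m}+p-1}\,,\qquad \Cg(G)=p-\frac{(p-1)\nu}{2m+\nu}\,.
\end{equation}
For $p=2$ we have $\nu=\rk(Z/G')$, and for $p>2$ we have $\nu\geq1$.
\end{proposition}

\begin{proof}
The commutator is a non-degenerate alternating form on $G/Z$, so $G/Z$ is elementary abelian of even rank $2m$.
The non-central classes are the cosets of $G'$ outside $Z$. This gives $k(G)$ and $\cN(G)$.

By Proposition~\ref{prop:fam}(3), the non-linear characters vanish outside $Z$. Their normalised restrictions run
once through the linear characters of $Z$ that are non-trivial on $G'$. A generating set therefore has at least
$\nu$ central classes. It also has at least $2m$ non-central classes, since it separates the characters of $G/Z$.

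Conversely, take $\nu$ central elements as in the statement. They generate $Z/G'$, since otherwise they would not
detect multiplication by some non-trivial character of $Z/G'$. Adding lifts of a basis of $G/Z$ gives generators of
$G/G'$, which separate the linear characters. Any non-central class separates a linear character from a non-linear
one. Hence every minimal generating set has exactly $\nu$ classes of size $1$ and $2m$ classes of size $p$.

The characters of $Z$ in question form $p-1$ cosets of $\Irr(Z/G')$, which gives the last statement.
\end{proof}

A normal subgroup of order two is central. So by \eqref{eq:cons}, the points with $1<n<2$ come exactly from the
groups with $|G'|=2$, and they have the form
\begin{equation}
n_m=2-\frac{2}{4^m+1}\,,\qquad m=1,2,\dots
\end{equation}
To average over their tables we must count them. Character tables of groups of this kind have been studied by
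Nenciu \cite{Nenciu} and Lewis \cite{Lewis}. We need only the following bounds, and include a proof.

\begin{proposition}\label{prop:tables}
For a finite abelian group $U$, let $t_m(U)$ be the number of character tables of groups with $|G'|=2$,
$[G:Z(G)]=4^m$ and $Z(G)/G'\cong U$.
\begin{enumerate}
\item If $|U|$ is odd, then $t_m(U)=1$.
\item If $U$ is cyclic of even order, then $2\leq t_m(U)\leq4$.
\item If $\rk(U/U^2)\geq2$, then $t_m(U)\geq6$.
\end{enumerate}
Tables belonging to non-isomorphic groups $U$ are inequivalent.
\end{proposition}

\begin{proof}
Put $Z=Z(G)$ and $A=G/G'$. There are two extensions of abelian groups,
\begin{equation}\label{eq:ext}
1\to\ZZ_2\to Z\to U\to1\,,\qquad 1\to U\to A\to\ZZ_2^{2m}\to1\,.
\end{equation}
The classes of $G$ correspond to the elements of $Z$ and of $A\setminus U$. The linear characters are those of $A$.
Each non-linear character is $2^m$ times a character of $Z$, extended by zero. So \eqref{eq:ext} determines the table.
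The table in turn determines $Z$, $A$ and $U$ up to isomorphism. Indeed, their duals consist respectively of the
normalised rows restricted to central classes, the linear rows, and the linear rows restricted to central classes.

Every pair of extensions occurs. The map $\mathrm{Ext}(A,\ZZ_2)\to\mathrm{Ext}(U,\ZZ_2)$ is surjective, so there is
an abelian extension $\tilde A$ of $A$ by $\ZZ_2=\langle\epsilon\rangle$ that restricts to $Z$ over $U$. Write
$(x_1,\dots,x_{2m})$ for the image of $x\in\tilde A$ in $\ZZ_2^{2m}$, and define
\begin{equation}
x*y=xy\,\epsilon^{x_1y_{m+1}+\dots+x_my_{2m}}\,.
\end{equation}
The exponent is bilinear, so this is a group law. The resulting group has centre $Z$, commutator subgroup
$\langle\epsilon\rangle$ and abelianisation $A$.

The extensions \eqref{eq:ext} are classified by $\mathrm{Ext}(U,\ZZ_2)$ and by
$\mathrm{Ext}(\ZZ_2^{2m},U)=\mathrm{Hom}(\ZZ_2^{2m},U/U^2)$. Both groups are trivial when $|U|$ is odd. When $U$ is
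cyclic of even order, the first has two elements and the second has two orbits under $\mathrm{Aut}(\ZZ_2^{2m})$. This
gives the upper bounds.

For the lower bounds, let $r=\rk(U/U^2)\geq1$. The rank of $Z/Z^2$ can be $r$ or $r+1$, according as we double the
order of an even cyclic factor of $U$ or add a factor $\ZZ_2$. If $r\geq2$, we can independently arrange that $A/A^2$
has rank $r+2m-j$ for $j=0,1,2$. To do so, double the orders of $j$ even cyclic factors of $U$ and add $2m-j$ factors
$\ZZ_2$. These choices give inequivalent tables.
\end{proof}

\begin{proposition}\label{prop:below}
The point $n_1=8/5$ lies below the line for all $N\geq40$. For $m\geq2$, the number $n_m$ is a point when
$N\geq4^m+1$, and it lies below the line when $N\geq2(4^m+1)$.
\end{proposition}

\begin{proof}
The tables in $B_{N,n_m}$ are those of Proposition~\ref{prop:tables} with $|U|\leq N/(4^m+1)$.

Let $m\geq2$ and $N\geq2(4^m+1)$. One table has $U$ trivial and $\Cg=2$. There are at least two others, and by
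\eqref{eq:prime} all the others have $\Cg\leq2-1/(2m+1)$. Since $3(2m+1)<4^m+1$,
\begin{equation}
\mathbb{E}(B_{N,n_m},\Cg)\leq2-\frac{2}{3(2m+1)}<n_m\,.
\end{equation}

Let $m=1$ and $x=\lfloor N/5\rfloor\geq8$. For $\rk(U)=0,1,2,3$, the difference $\Cg-8/5$ equals
\begin{equation}
\tfrac25\,,\quad\tfrac1{15}\,,\quad-\tfrac1{10}\,,\quad-\tfrac15
\end{equation}
respectively, and it is negative for all higher ranks. We sum it over $B_{N,8/5}$. The cyclic groups $U$, including the
trivial one, carry at most $\lceil x/2\rceil+4\lfloor x/2\rfloor\leq5x/2$ tables. These contribute at most $1/3+x/6$.
Each of the groups $\ZZ_2\times\ZZ_{2j}$ with $4j\leq x$, and $\ZZ_2^2\times\ZZ_{2j}$ with $8j\leq x$, carries at least
six tables. The sum is therefore at most
\begin{equation}
\Delta(x)=\frac13+\frac x6-\frac35\Big\lfloor\frac x4\Big\rfloor-\frac65\Big\lfloor\frac x8\Big\rfloor\,.
\end{equation}
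On the range $8\leq x\leq15$ the local maxima are $\Delta(11)=-7/30$ and $\Delta(15)=-1/6$. Also
$\Delta(x+8)=\Delta(x)-16/15$. So the sum is negative for all $x\geq8$.
\end{proof}

Only finitely many $n_m$ are at most a given $l<2$, so this proves part 1 of Theorem~\ref{thm:cls}.

\subsection{Average class size below four}

For $2\leq l<4$, we show that a group with a character of large degree cannot produce a new point above the line.

\begin{proposition}\label{prop:four}
For each $l<4$ there is a constant $b_0$ with the following property. If $\cN(G)\leq l$ and $b(G)>b_0$, then either
$|G'|=2$ or $\Cg(G)<\cN(G)$.
\end{proposition}

\begin{proof}
Fix an integer $D\geq3l/(4-l)$, so that $|G'|\leq D$. Fix an integer $T\geq3$ with $T^{-2}<1/l-1/4$, and put
$T_j=T^{2^j}$. We take $b_0\geq T_{D+1}$.

There are at most $D$ distinct character degrees, so some interval $(T_j,T_{j+1}]$ with $0\leq j\leq D$ contains none
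of them. Call an irreducible character \emph{small} if its degree is at most $T_j$. Since $T_{j+1}=T_j^2$, the
constituents of a product of two small characters are small. By the Burnside-Brauer theorem, the small characters are
exactly the irreducible characters of $G/M$, where $M$ is the intersection of their kernels. We have $1\neq M\leq G'$.
At most $|G|/T^2$ characters are not small, so
\begin{equation}
\frac{\Pr(G/M)}{|M|}\geq\frac1l-\frac1{T^2}>\frac14\,.
\end{equation}
By \eqref{eq:cons}, either $|M|=3$ and $G'=M$, or $|M|=2$ and $|G'/M|\leq2$. Apart from $|G'|=2$, this leaves two cases.

\emph{The case $|G'|=3$.} Suppose that $G'$ is not central. Its centraliser $H$ then has index two, and an element
$t\notin H$ inverts $G'$. For $x,y\in H$ we have $[x,y]^t=[x,y]$, because $t$ changes $x$ and $y$ by elements of
$G'\leq Z(H)$. Thus $H$ is abelian and $b(G)\leq2$, a contradiction. So $G'$ is central, and \eqref{eq:prime} gives
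\begin{equation}
\Cg(G)\leq3-\frac2{2m+1}<3-\frac6{9^m+2}=\cN(G)\,.
\end{equation}

\emph{The case $|G'|=4$, $|M|=2$.} Let $\theta_0$ be the character of $G'$ with kernel $M$, and let $\theta_1,\theta_2$
be the two characters that are non-trivial on $M$. We have $d_{\theta_0}\geq2$ and $d_{\theta_1},d_{\theta_2}\geq10$.
So \eqref{eq:pr} gives $\Pr(G)<0.32$, that is,
\begin{equation}\label{eq:258}
\cN(G)>25/8\,.
\end{equation}
Define $Y$ by $Y/M=Z(G/M)$. Then $G/Y\cong\ZZ_2^{2h}$, where $2^h=d_{\theta_0}\leq T_D$. Put $r=\rk(G/G')$.

The characters over $\theta_0$ form a family whose members are non-zero exactly on $Y$. To separate them, the classes
of a generating set that lie in $Y$ must generate $Y/G'$. So there are at least $r-2h$ such classes. Each has at most
two elements, and every other class of $G$ has at most four.

We next construct a generating set. The at most three non-trivial classes inside $G'$ separate characters in different
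families. At most $r$ elements generating $Y/G'$ separate the family over $\theta_0$. With $2h$ further elements they
generate $G/G'$, and so separate the linear characters.

It remains to separate the characters over $\theta_1$ and $\theta_2$. If $G'$ is not central, then $\theta_1$ and
$\theta_2$ are conjugate. There is one remaining family, and $r$ classes suffice by Proposition~\ref{prop:fam}(2). If
$G'$ is central, then $Y=Z_{\theta_0}$. For $i=1,2$ the kernels of $\theta_0$ and $\theta_i$ meet trivially, so
$Y\cap Z_{\theta_i}=Z(G)$ and $Z_{\theta_i}/Z(G)$ embeds in $G/Y$. By Proposition~\ref{prop:fam}(3), it suffices to take
$r$ generators of $Z(G)/G'$ and $2h$ more elements from each $Z_{\theta_i}$. In both cases $\Nc(G)\leq2r+6h+3$. Hence
\begin{equation}\label{eq:three}
\Cg(G)\leq4-\frac{2(r-2h)}{2r+6h+3}\qquad\text{whenever } r\geq 2h\,.
\end{equation}

Finally, $G$ is generated by $r+2$ elements, each with a centraliser of index at most $4$. So
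$b(G)^2\leq[G:Z(G)]\leq4^{r+2}$. As $b_0\to\infty$, this forces $r\to\infty$, while $h$ stays bounded in terms of $l$.
The bound \eqref{eq:three} then tends to $3$. For $b_0$ large enough it is less than $25/8$, and \eqref{eq:258}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cls}(2)]
The groups with $\cN(G)\leq l$ and $b(G)\leq b_0$ give finitely many points, by \eqref{eq:cons} and
Proposition~\ref{prop:count}(1). All other points in $[2,l]$ lie below the line, by Proposition~\ref{prop:four}. There
are $\log_4N+O(1)$ points $n_m$. For $N\geq40$, all but at most one of them lie below the line, by
Proposition~\ref{prop:below}. So the numerator of $\Fc$ is bounded and the denominator is at least $\log_4N-O(1)$.
\end{proof}

\subsection{Generating sets of small classes}

The situation changes at $l=4$ because of the dihedral groups. For $a\geq2$,
\begin{equation}\label{eq:dih}
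k(\Dih_{4a})=a+3\,,\qquad \cN(\Dih_{4a})=\frac{4a}{a+3}<4\,.
\end{equation}
They supply at least $N-4$ points. We show that for any $l$, very few points can lie on or below the line.

\begin{proposition}\label{prop:small}
Suppose that $k(G)\leq N$, $\cN(G)\leq l$ and $\Cg(G)\leq l$. Then
\begin{equation}
\Nc(G)\leq c\log N\,,\qquad |G'|\leq(\log N)^c\,.
\end{equation}
\end{proposition}

\begin{proof}
Choose a minimal generating set $S$ whose mean class size is at most $l$. Let $S_0\subseteq S$ consist of the classes
with at most $2l$ elements, so that $|S_0|\geq|S|/2$. These classes lie in $K=K_{2l}$. By Proposition~\ref{prop:Ks},
both $[G:K]$ and $|K'|$ are at most $c$.

Apply Proposition~\ref{prop:sample} with $\Omega=K$ and the vectors $\theta/\sqrt{|K|}$, for $\theta\in\Irr(K)$.
Characters in one family have the same absolute value everywhere. Hence $\mu$ is at most the number of families of $K$,
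which is at most $|K'|$. For the vectors $f_j$, take all non-zero functions of the form
\begin{equation}
\Big(\frac{\chi}{\chi(1)}-\frac{\psi}{\psi(1)}\Big)\Big|_K\,,\qquad\chi,\psi\in\Irr(G)\,.
\end{equation}
There are at most $N^2$ of them. By Clifford's theorem, each involves at most $2[G:K]$ irreducible characters of $K$.
We obtain a set $\Sigma\subseteq K$, of size at most $c\log N$, which separates every pair that is separated by some
element of $K$.

Replacing $S_0$ by the classes of the elements of $\Sigma$ leaves a generating set. Since $S$ is minimal,
$|S_0|\leq|\Sigma|$. Therefore $|S|\leq c\log N$.

Every class in $S$ now has at most $s=l|S|\leq c\log N$ elements. These classes generate $G$ as a group. Otherwise they
would lie in a proper normal subgroup, and would not separate the characters of the quotient. So $G=K_s$, and
Proposition~\ref{prop:Ks} gives $|G'|\leq cs^c$.
\end{proof}

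\begin{proof}[Proof of Theorem~\ref{thm:cls}(3)]
If a point $n\leq l$ does not lie above the line, then some table in $B_{N,n}$ has $\Cg\leq l$. By
Propositions~\ref{prop:small} and~\ref{prop:count}(1), there are at most $(\log N)^c$ such points. By \eqref{eq:dih},
at least $N-4-(\log N)^c$ points lie above the line. The denominator of $\Fc$ is non-zero, because $8/5$ lies below the
line.
\end{proof}

\section{Statistics of fusion algebras}
\label{sec:fus}

In this section, ``above'' and ``below'' refer to $\Rg$.

\begin{theorem}[Thresholds for the fusion algebra]\label{thm:fus}
\hfill
\begin{enumerate}
\item If $2\leq l<4$, then $\Ff(N,l)\geq\log N/(\log\log N)^c$ for all large $N$.
\item If $4\leq l<32/5$, then $\Ff(N,l)=\frac12+O\big((\log N)^c/N\big)$.
\item If $32/5\leq l<16$, then $1/c\leq\Ff(N,l)\leq c$ for all large $N$.
\item If $16\leq l<128/5$, then $\Ff(N,l)=O\big((\log\log N)^6/\log N\big)$.
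\end{enumerate}
\end{theorem}

By part 4, neither of the positive lower bounds in Open Question 2 of \cite{PRS} exists. By part 1, the ratio does not
have a finite limit for every $l$.

\subsection{Bounded commutator subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:fus}(1)]
Let $D\geq3$ be an integer bound for $|G'|$, given by \eqref{eq:cons}. Generators of the group of linear characters
separate the cosets of $G'$. On a single coset, the members of a family are non-zero multiples of each other. Adding one
character from each family therefore gives a generating set, and
\begin{equation}
\Nf(G)\leq\rk(G/G')+D\leq c\log N\,.
\end{equation}

Suppose that $\Rg(G)\leq l$. Then some minimal generating set has mean squared degree at most $l$, so all its degrees are
at most $c\log N$. The sum of its members is faithful. By the Burnside-Brauer theorem applied to $G'$, each
$\theta\in\Irr(G')$ occurs in the restriction of a product of fewer than $D$ members. It follows that
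$d_\theta\leq(c\log N)^D$, and so $b(G)\leq(\log N)^c$.

By Proposition~\ref{prop:count}(1), at most $(\log\log N)^c$ points fail to lie above the line. The numbers $n_m$ supply
$\log_4N+O(1)$ points in all.
\end{proof}

\subsection{Abelian subgroups of index two}

\begin{proof}[Proof of Theorem~\ref{thm:fus}(2)]
Fix $s$ with $1/l-2/s>5/32$, and put $K=K_s$. By \eqref{eq:split}, we have $\Pr(K)>\frac5{32}[G:K]^2$. So either $K=G$, or
$K$ has index two and is abelian by \eqref{eq:cons}. If $K=G$, then $|G'|\leq c$. These groups give at most $(\log N)^c$
points, which we discard.

At every other point, each group is non-abelian and has an abelian subgroup $K$ of index two. For $t\notin K$, put
$a=|G'|=|[K,t]|$ and $z=|C_K(t)|=|K|/a$. There are $2z$ linear characters. The other irreducible characters have degree
two and vanish outside $K$, where there are $z$ classes. Hence
\begin{equation}
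k(G)=\frac{z(a+3)}2\,,\qquad\cN(G)=4-\frac{12}{a+3}\,,\qquad\Rg(G)\leq4\,.
\end{equation}
In particular, the point determines $a$. The value $z=2$ occurs for every $a\geq2$, by \eqref{eq:dih}. If $z=1$, then $t$
inverts $K$ and $a=|K|$ is odd. This occurs for every odd $a\geq3$, in $\Dih_{2a}$. So the points correspond to all
$a\leq N-3$ and to the odd $a$ with $N-3<a\leq2N-3$.

Suppose that $z=1$. The linear characters are constant on $K=G'$, so a generating set contains a non-linear character.
On $K$ this has the form $\lambda+\overline\lambda$ with $\lambda$ of odd order, and so it has no zeros there. It therefore
separates the single class outside $K$ from all the others. Linear characters are thus redundant, and $\Rg(G)=4$.

Suppose that $z\geq2$. A generating set must contain a linear character, in order to separate the classes outside $K$. By
Proposition~\ref{prop:nfus},
\begin{equation}
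\Rg(G)\leq4-\frac3{\Nf(G)}\leq4-\frac{c}{\log N}\,.
\end{equation}

If $a>N-3$, only $z=1$ is possible, and the point lies above the line. There are $N/2+O(1)$ such values of $a$.

If $a\leq N-3$, the map $G\mapsto G\times\ZZ_2$ takes tables with $z=1$ to tables with $z=2$ in the same set $B_{N,n}$. It is
injective, because the table of $G\times\ZZ_2$ determines that of its central quotient $G$. So at least half of the tables
have $z\geq2$, and $\mathbb{E}(B_{N,n},\Rg)\leq4-c/\log N$. The point lies below the line for all but $O(\log N)$ of these
values of $a$.

Up to errors $O((\log N)^c)$, there are thus $N/2$ points above the line and $N$ points below it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fus}(3)]
Fix $s$ with $1/l-2/s>1/16$. Then \eqref{eq:split} gives $[G:K_s]\leq3$. By parts 1 and 2 of Proposition~\ref{prop:count},
there are $O(N)$ points in total. By the preceding proof, the points $n\leq4$ already include $N/2+o(N)$ above the line and
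$N+o(N)$ below it.
\end{proof}

\subsection{Abelian subgroups of index four}

At $l=16$, products of two dihedral groups make the number of points grow faster than $N$. Almost all of the new points lie
below the line.

\begin{proof}[Proof of Theorem~\ref{thm:fus}(4)]
Fix $s$ with $1/l-2/s>5/128$, and put $K=K_s$. By \eqref{eq:split}, we have $[G:K]\leq5$. If the index is $4$, then
$\Pr(K)>5/8$ and $K$ is abelian. The indices $1,2,3,5$ give $O(N)$ points, by parts 1 and 2 of
Proposition~\ref{prop:count}.

Suppose that the index is $4$. All degrees are at most $4$, and a character of degree $4$ is induced from $K$ and vanishes
outside it. There are at least three classes outside $K$, so every generating set contains a character of degree at most
$3$. Proposition~\ref{prop:nfus} gives
\begin{equation}\label{eq:16a}
\Rg(G)\leq16-\frac7{\Nf(G)}\leq16-\frac c{\log N}\,.
\end{equation}
Let $s_0$ be the least size of a class outside $K$. Counting commuting pairs as in \eqref{eq:split} gives
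$\Pr(G)\leq1/16+2/s_0$, and so
\begin{equation}\label{eq:16b}
\cN(G)\geq16-\frac{512}{s_0}\,.
\end{equation}
By \eqref{eq:16a} and \eqref{eq:16b}, the inequality $\Rg(G)\geq\cN(G)$ forces $s_0\leq c\log N$. By
Proposition~\ref{prop:count}(3), such groups give $O(N(\log\log N)^4)$ points.

A point that does not lie below the line has a table with $\Rg\geq\cN$. There are therefore $O(N(\log\log N)^4)$ such points.
By Proposition~\ref{prop:count}(4), the total number of points is at least $cN\log N/(\log\log N)^2$. Dividing gives the
result.
\end{proof}

\section{Conclusions}
\label{sec:concl}

The near balance between points above and below the line, seen in \cite{PRS} for tables of size at most $30$, does not persist
for the class algebra at any fixed $l$. For $l<4$ the commutator subgroup is bounded. Separating the characters then
requires enough small classes to put all but boundedly many points below the line. For $l\geq4$ there are at least $N-4$
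points, and all but polylogarithmically many lie above the line. The fusion algebra behaves in the opposite way for
$2\leq l<4$. Its ratio then stays between positive constants until $l=16$, where the limit is zero.

These results settle Conjectures 3, 4 and 5 and Open Question 2 of \cite{PRS}, with convergence understood as convergence to a
real number. They do not decide Conjectures 1 and 2 or Open Question 1 of that paper. Those problems average generator
complexities over all tables of one size, with no bound on the average class size, so Neumann's theorem is not available.

We have also not shown that $\Ff$ has a limit for $32/5\leq l<16$, and we have not treated it for $l<2$ or $l\geq128/5$.

\begin{open}
Does $\Ff(N,l)$ have a limit in $[0,\infty]$ for every $l\geq8/5$? Is the limit zero at $l=4^r$ for every $r\geq2$?
\end{open}

\appendix
\section{Proof of Proposition \ref{prop:count}}
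\label{apx}

The first three parts write $\Pr(G)$ as a short sum of fractions, in the spirit of \cite{Eberhard}, and count the possible
denominators. We use the following remark. Every class of a group $K$ has at most $|K'|$ elements. An element whose order is
a power of a prime $p>|K'|$ therefore acts trivially on every class, and is central. Hence
\begin{equation}\label{eq:smooth}
\text{every prime divisor of $[K:Z(K)]$ is at most $|K'|$.}
\end{equation}

\subsection{Small commutator subgroups}

The subgroup $K_0$ has at most $|K_0'|$ distinct character degrees, and each divides $[K_0:Z(K_0)]$. Every degree of $G$ is a
degree of $K_0$ multiplied by a divisor of $[G:K_0]$ \cite[Corollary 11.29]{Isaacs}. So $G$ has at most $c$ distinct degrees,
and by \eqref{eq:smooth} their prime factors are at most $c$. Each degree is therefore one of at most $(1+\log_2\beta)^c$
numbers. Grouping the terms of \eqref{eq:pr} by degree gives
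\begin{equation}
\Pr(G)=\frac1{|G'|}\sum_d\frac{u_d}{d^2}\,,
\end{equation}
with at most $c$ terms and with integers $1\leq u_d\leq D$. There are at most $(D\log\beta)^c$ such expressions. This proves
part 1.

\subsection{Normal subgroups of prime index}

Let $q=[G:K]$ and $t\in G\setminus K$. Let $f$ be the number of $t$-invariant irreducible characters of $K$. Each of these has
$q$ extensions to $G$. The others fall into orbits of size $q$ and induce irreducibly. So $k(G)=qf+(k(K)-f)/q$.

Number the families of $K$ by $i=1,\dots,h$, where $h\leq c_0$. Let $V_i$ be the subgroup $V_\chi$ for $\chi$ in family $i$,
and put $r_i=[K:V_i]$. Order the families so that $r_1$ is largest. Since $Z(K)\leq V_i$, the prime factors of $r_i$ are at most
$c_0$ by \eqref{eq:smooth}.

Let $\delta$ be the endomorphism $x\mapsto[x,t]$ of $K/K'$, and put
\begin{equation}
a_i=|\delta(V_i/K')|\,,\qquad e_i=|\delta(K/K')|/a_i\,.
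\end{equation}
Then $e_i$ divides $r_i$. Let $I$ be the set of families that contain an invariant character $\chi$. For $i\in I$, the subgroup
$V_i$ is normalised by $t$, and $\chi\lambda$ is invariant exactly when $\lambda$ is trivial on $\delta(V_i/K')$. So family $i$
has $|V_i/K'|/a_i$ invariant members. Therefore
\begin{equation}
\Pr(G)=\frac1{q^2|K'|}\left(\sum_{i=1}^h\frac1{r_i}+(q^2-1)\sum_{i\in I}\frac1{r_ia_i}\right),\qquad a_i=\frac{a_1e_1}{e_i}\,.
\end{equation}
There are boundedly many choices for $q$, $|K'|$, $h$ and $I$. If $2^j\leq r_1<2^{j+1}$, there are at most $(j+2)^{O(1)}$ choices
for all the $r_i$ and $e_i$. In this range $a_1\leq|V_1|\leq lN/2^j$. The number of values is thus at most a constant times
$\sum_{j\geq0}(j+2)^{O(1)}N/2^j=O(N)$. This proves part 2.

\subsection{Abelian normal subgroups of index four}

Put $Q=G/K$ and $a_H=|[K,H]|$ for $H\leq Q$. Since $K$ is abelian and contains $G'$,
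\begin{equation}
[xu,yv]=[x,y][x,v][u,y]\qquad\text{for } x,y\in G,\ u,v\in K\,.
\end{equation}
As $u$ and $v$ vary, this is uniformly distributed on a coset of $[K,x][K,y]$. Hence
\begin{equation}
\Pr(G)=\frac1{16}\sum_{x,y\in Q}\frac{\varepsilon_{x,y}}{a_{\langle x,y\rangle}}\,,\qquad\varepsilon_{x,y}\in\{0,1\}\,.
\end{equation}

By hypothesis, some element outside $K$ has class size at most $y$. Let $H_1$ be the subgroup of order two in the cyclic group
generated by its image in $Q$. Then $a=a_{H_1}$ is at most $y$, and $a_Q$ is a multiple of $a$ that is at most $lN$. There are at
most two other proper non-trivial subgroups $H$ of $Q$. For each of them $[K,Q]=[K,H][K,H_1]$, so $a_Q/a_H$ divides $a$.

Write $\tau(a)$ for the number of divisors of $a$. The number of values is at most a constant times
\begin{equation}
\sum_{a\leq y}\frac Na\,\tau(a)^2\leq N\Big(\sum_{j\leq y}\frac1j\Big)^4=O\big(N(\log y)^4\big)\,.
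\end{equation}
Here we used that $\tau(a)^2$ is at most the number of ordered factorisations of $a$ into four factors. This proves part 3.

\subsection{Products of dihedral groups}

For odd $a,b\geq3$, the group $G=\Dih_{2a}\times\Dih_{2b}$ has
\begin{equation}
k(G)=\frac{(a+3)(b+3)}4\leq ab\,,\qquad\frac{\cN(G)}{16}=\frac{ab}{(a+3)(b+3)}<1\,.
\end{equation}
Take $a$ coprime to $6$ with $5\leq a\leq N^{1/4}$. Take $b$ with $a<b\leq N/a$ and
\begin{equation}
\gcd\big(b,3(a+3)\big)=1\,,\qquad\gcd(b+3,a)=1\,.
\end{equation}
Then $b$ is odd, and the fraction $ab/((a+3)(b+3))$ is in lowest terms. It determines $ab$ and $a+b$, so different pairs give
different values of $\cN$.

The numbers $3$, $a$ and $a+3$ are pairwise coprime. The conditions on $b$ therefore allow $2\varphi(a)\varphi(a+3)$ residues
modulo $3a(a+3)$, where $\varphi$ is Euler's function. This modulus is $O(N^{1/2})$, while $b$ ranges over an interval of length
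at least $N/(2a)\geq N^{3/4}/2$. Since $\varphi(x)\geq cx/\log\log x$ for large $x$ \cite[Theorem 328]{HW}, each $a$ allows at
least $cN/(a(\log\log N)^2)$ values of $b$. Summing over $a$ proves part 4.

\end{document}
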